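\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Convergent Integration of Foliations on Singular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

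\begin{document}

\begin{abstract}
A theorem of Mattei and Moussu says that a codimension one foliation germ on $\CC^d$ with a formal first integral has a holomorphic one.

We prove an analogue in every codimension and on every normal complex space: whenever the formal first integrals cut out a formal leaf of the expected dimension, they are topologically generated by convergent ones. We deduce that a flat derived foliation on a normal variety, singular in codimension at least two, has an analytic leaf stack. The variety, the leaves and the leaf stack may all be singular. On projective varieties, we also determine when such a foliation is algebraically integrable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To integrate a foliation $\cF$ on a complex variety $X$ is to find a map
$$X\longrightarrow S$$
whose fibres are the leaves. Brantner, Magidson and Nuiten \cite{BMN} divide this task into three stages: construct $S$ formally, prove that the resulting power series converge, and decide whether they are algebraic. They settle the first stage on very general schemes, by identifying partition Lie algebroids on $X$ with formal leaf spaces $X\to\widehat S$.

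For a smooth foliation on a manifold, the second stage is Frobenius' theorem. At a singular point, formal first integrals can diverge. The two classical convergence theorems both assume that $X$ is smooth. Mattei--Moussu \cite{MM} treat codimension one. Malgrange \cite{Mal} treats codimension $q$, provided that the differentials of $q$ formal first integrals generate a convergent Pfaffian system which degenerates in codimension at least two.

Here we carry out the second stage on arbitrary normal spaces and in arbitrary codimension, assuming only that the formal leaf has the expected dimension. We then apply the result to derived foliations, and to the third stage.

\begin{example}\label{ex:saddle}
The method is already visible for a vector field on $(\CC^2,0)$ with a formal first integral $f=xy+\cdots$. Put $z=x+y$. Then $(f,z)$ is a formal double cover of the plane, with a formal deck transformation $\sigma$. The fixed curve of $\sigma$ is the locus where the leaves touch the lines $z=\mathrm{const}$. Near a general point of this locus, $\sigma$ exchanges the two points in which a leaf meets a line, so it can be found by solving a nonsingular differential equation. This forces $\sigma$ to converge at the origin. Averaging over $\sigma$ then leads to convergent first integrals.
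\end{example}

\subsection{Statement of results}

\subsubsection*{Setup}
Let $(X,x)$ be a germ of a normal complex space of dimension $d$, with local ring $\cO$, completion $\hO$ and fraction field $K$. A \emph{foliation} of rank $r$ and codimension $q=d-r$ is an $r$-dimensional subspace
$$\cF\subseteq K\otimes_{\cO}\Der_\CC(\cO)$$
closed under brackets. We write $\cO^\cF$, $\hO^\cF$ and $K^\cF$ for the subrings annihilated by $\cF$. Their elements are the \emph{holomorphic}, \emph{formal} and \emph{meromorphic first integrals}.

\subsubsection*{The main theorem}

\begin{theorem}[Main theorem]\label{main}
Suppose that $\cF$ has formal first integrals $f_1,\dots,f_q$ vanishing at $x$ such that
$$\dim\hO/(f_1,\dots,f_q)=r.$$
Then $\cO^\cF$ is the local ring of a normal complex germ $(S,s)$ of dimension $q$, and
$$\hO^\cF=\hO_{S,s},\qquad\qquad K^\cF=\Frac(\cO_{S,s}).$$
In particular, every formal first integral is a formal power series in finitely many holomorphic ones.
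\end{theorem}

No condition is imposed on the singular set of $\cF$ or on the differentials $df_j$. For $q=1$ the dimension condition is automatic.

\begin{corollary}\label{cor:codimone}
A codimension one foliation on a normal complex germ has a nonconstant holomorphic first integral if and only if it has a nonconstant formal one.
\end{corollary}

\subsubsection*{Flat derived foliations}
Now let $X$ be a normal complex algebraic variety. By a \emph{derived foliation} $\cF$ we mean a formal moduli stack $X\to\widehat S$, or equivalently a partition Lie algebroid \cite{BMN}. It is determined by the formal groupoid $R=X\times_{\widehat S}X$, see \cite[Chapter 5]{GR}.

\begin{definition}\label{def:flat}
We call $\cF$ \emph{flat} if
\begin{enumerate}
\item $R$ is an ordinary closed formal subscheme of the completion of $X\times X$ along the diagonal;
\item the completion of $X\to\widehat S$ at each closed point $x$ is given by a flat local homomorphism $Q_x\to\hO_{X,x}$ of complete Noetherian rings.
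\end{enumerate}
Let $\Omega_\cF$ be the conormal sheaf of the diagonal in $R$, a coherent quotient of $\Omega_X$. The \emph{singular set} of $\cF$ is the locus where $\Omega_\cF$ is not locally free. An algebraic or holomorphic map $X\to S$ \emph{integrates} $\cF$ if the completion of $X\times_SX$ along the diagonal is $R$, respectively its analytification.
\end{definition}

\begin{theorem}\label{analytic}
Let $\cF$ be a flat derived foliation on a normal complex variety $X$ whose singular set has codimension at least two. Then $\cF$ is integrated by a flat holomorphic map
$$X^{\mathrm{an}}\longrightarrow\mathcal S$$
to a normal \'etale analytic stack. In particular, all formal leaves converge, and each $Q_x$ is the completion of an analytic local ring.
\end{theorem}

Thus $\cF$ has global leaves and holonomy groups, and these decide the third stage.

\begin{theorem}\label{algebraic}
In Theorem \ref{analytic}, suppose that $X$ is projective and that $\cF$ has codimension $q$. The following are equivalent:
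\begin{enumerate}
\item some leaf is compact and has finite holonomy;
\item $\cF$ has $q$ algebraically independent rational first integrals;
\item every leaf is compact and has finite holonomy;
\item $\cF$ is integrated by a flat proper morphism onto an algebraic Deligne--Mumford stack.
\end{enumerate}
\end{theorem}

These theorems compare with earlier work as follows.
\begin{enumerate}[label=(\alph*)]
\item For $X$ smooth, Corollary \ref{cor:codimone} is due to Mattei--Moussu \cite{MM}. First integrals of codimension one foliations on singular germs have been studied, under further hypotheses, by Cerveau--Lins Neto \cite{CLN} and Le\'on--Sc\'ardua \cite{LS}.
\item Belotto da Silva, Klime\v s, Rebelo and Reis \cite{BKRR} construct vector fields on $(\CC^3,0)$ with one formal first integral and no holomorphic one. So fewer than $q$ formal first integrals do not suffice.
\item When $X$ and the formal leaf space are both smooth, To\"en--Vezzosi \cite{TV} deduce local analytic integrability from \cite{Mal}. In that setting they also construct the leaf stack and, under a local connectedness hypothesis, prove the stability statement in Theorem \ref{algebraic}. The latter extends theorems of Reeb and Pereira \cite{Per}, and Section \ref{sec:alg} follows the same general strategy.
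\item The use of an involution as in Example \ref{ex:saddle} is in the spirit of Moussu's proof of the centre theorem \cite{Mou} and of the invariance groups of \cite{MM}. We replace it by the inertia groups of a formal Galois cover, and obtain their convergence from Gabrielov's rank theorem \cite{Gab,BCR}.
\end{enumerate}

\begin{remark}
We do not settle the second stage for all the foliations of \cite{BMN}. Theorem \ref{analytic} leaves aside non-normal schemes, non-flat foliations and foliations with infinitesimal isotropy. Malgrange's theorem allows fibres of excess dimension, so it is not contained in ours.
\end{remark}

\section{Convergence of formal first integrals}\label{sec:conv}

This section proves Theorem \ref{main}. The facts about analytic algebras that we use are listed in Appendix \ref{app}.

\subsection{A formal Galois cover}

\begin{notation}\label{not}
Choose $z_1,\dots,z_r\in\cO$ such that $(f,z)$ is a system of parameters of $\hO$. General linear combinations of generators of the maximal ideal will do. The normal domain $\hO$ is then finite over the power series ring
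$$P=\CC[[f_1,\dots,f_q,z_1,\dots,z_r]].$$
Put $E=\Frac P$, $L=\Frac\hO$ and $A=\hO^\cF$. Fix a finite Galois extension $N/E$ containing $L$, and set
$$G=\Gal(N/E),\qquad G_1=\Gal(N/L).$$
For an intermediate field $M$, let $P_M$ be the integral closure of $P$ in $M$. It is a complete normal local domain, finite over $P$, and $P_L=\hO$.

The derivations $\partial_i=\partial/\partial z_i$ of $P$ extend uniquely to $N$. The extensions commute with each other and with $G$, and they preserve every intermediate field.
\end{notation}

\begin{lemma}\label{lem:basis}
The derivations $\partial_1,\dots,\partial_r$ form a $K$-basis of $\cF$. The minimal polynomial over $E$ of any element of $A$ has coefficients in $\CC[[f]]$. Moreover, $K^\cF\subseteq\Frac A$.
\end{lemma}

\begin{proof}
A multiple of any $v\in\cF$ extends to a continuous derivation of $\hO$ killing the $f_j$. Hence $v=\sum_i v(z_i)\partial_i$ on $P$, and therefore on $L$. The map $\cF\to K^r$, $v\mapsto(v(z_i))_i$, is thus injective, and so bijective. This proves the first claim.

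Let $a\in L$ be killed by all $\partial_i$. Differentiating its minimal equation over $E$ gives an equation of lower degree, so the $\partial_i$ kill all coefficients. These therefore lie in $\Frac\CC[[f]]$ by (A5), and in $\CC[[f]]$ if $a\in\hO$. In general, multiplying $a$ by a suitable nonzero element of $\CC[[f]]$ makes it integral over $P$, hence an element of $A$.
\end{proof}

\begin{definition}
A height one prime $(\delta)\subset P$ is \emph{vertical} if $\partial_i\delta\in(\delta)$ for all $i$, and \emph{horizontal} otherwise. We use the same words for the primes of $P_M$ lying over it. Let
$$H\subseteq G$$
be the subgroup generated by the inertia groups of the horizontal primes of $P_N$. It is normal, because $G$ permutes these primes.
\end{definition}

\begin{lemma}\label{lem:dvr}
Let $\fp\subset P_M$ lie over $(\delta)$, with ramification index $e$ and uniformiser $\pi$.
\begin{enumerate}
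\item If $e=1$ or $\fp$ is vertical, then all $\partial_i$ preserve $(P_M)_\fp$.
\item If $\partial_i\delta\notin(\delta)$, then $\pi^{e-1}\partial_i$ preserves $(P_M)_\fp$, and it lowers the order of every nonzero element of positive order by exactly one.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\partial_i$ preserve the strict henselisation $V$ of $P_{(\delta)}$. As the residue characteristic is zero, the strict henselisation of $(P_M)_\fp$ is $V[\pi_0]$ with $\pi_0^e=\delta$. Both claims follow from the formula
$$\partial_i\pi_0=\frac{\partial_i\delta}{e\,\pi_0^{e-1}}.$$
\end{proof}

The next result says that horizontal inertia accounts for all of the cover except the part that comes from first integrals.

\begin{proposition}\label{prop:fixed}
The ring of invariants of $HG_1$ in $P_N$ is the power series ring $A[[z]]$. In particular, $A$ is a complete normal local domain, finite over $\CC[[f]]$.
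\end{proposition}

\begin{proof}
Put $T=P_{N^H}$. Every horizontal prime of $T$ is unramified over $P$. By Lemma \ref{lem:dvr}(1), the $\partial_i$ preserve all localisations of $T$ at height one primes. Since $T$ is normal, they preserve $T$. By (A4),
$$T=T^\partial[[z]],$$
where $T^\partial$ is the common kernel of the $\partial_i$. The group $G_1$ acts on $T$, preserves $T^\partial$ and fixes the $z_i$. Hence $T^{G_1}=(T\cap A)[[z]]$.

It remains to show that $A\subseteq T$. Let $a\in A$, and let $\sigma$ lie in the inertia group of a horizontal prime $\fP$ over $(\delta)$. Suppose that $\sigma a\neq a$. As $\sigma a-a\in\fP$, the element $\delta$ divides the discriminant of the minimal polynomial of $a$. This discriminant is a nonzero element of $\CC[[f]]$ by Lemma \ref{lem:basis}. Prime elements of $\CC[[f]]$ remain prime in $P$, so $(\delta)$ is generated by an element of $\CC[[f]]$. Then $(\delta)$ is vertical, a contradiction.
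\end{proof}

\subsection{Horizontal inertia converges}

We first realise each horizontal ramification by a convergent parametrisation.

\begin{lemma}\label{lem:flow}
Let $\fp\subset\hO$ be a horizontal prime with ramification index $e\geq2$ over $P$. Then $\fp$ is generated by the ideal of an irreducible analytic divisor $D\subset(X,x)$. Moreover, there is a homomorphism of analytic algebras
$$\varphi\colon\cO\longrightarrow\cO_D\{u\}$$
with the following properties:
\begin{enumerate}
\item $\varphi$ reduces modulo $u$ to the restriction to $D$;
\item if $h\in\cO$ vanishes to order one along $D$, then $\varphi(h)$ has order one in $u$;
\item $\widehat\varphi(P)\subseteq\hO_D[[u^e]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fp\cap P=(\delta)$, and renumber so that $\partial_1\delta\notin(\delta)$. By Lemma \ref{lem:dvr}(2), $\partial_1$ does not preserve $\hO_\fp$. By Lemma \ref{lem:basis}, there is a nonzero $a_0\in\cO$ with $a_0\partial_1\in\Der(\cO)$. So $a_0\in\fp$. By flatness of completion, $\fp\cap\cO$ has height one, and it defines an irreducible divisor $D$. The ideal $(\fp\cap\cO)\hO$ is prime by (A1), hence equal to $\fp$.

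Let $h$ be as in (2). By Lemma \ref{lem:dvr}(2), $h^{e-1}\partial_1$ has no pole along $D$. Clearing the other denominators, we obtain a holomorphic vector field
$$w=a\,\partial_1\in\Der(\cO),$$
where $a\in\cO$ has order $e-1$ along $D$. It lowers every positive order along $D$ by exactly one.

The flow of $w$, started on $D$, is a holomorphic germ $\Phi\colon\CC\times D\to X$. On convergent and on formal functions it is given by
$$\Phi^*g=\sum_{k\geq0}(w^kg)|_D\,\frac{s^k}{k!}.$$
Since $w$ kills the $f_j$ and $z_2,\dots,z_r$, their pullbacks do not depend on $s$. As $wz_1=a$, the function $w^kz_1$ has order $e-k$ along $D$ for $1\leq k\leq e$. Therefore
$$\Phi^*z_1=z_1|_D+c\,s^e+s^{e+1}b(s),\qquad 0\neq c\in\cO_D,\quad b\in\cO_D\{s\}.$$

The function $c$ may vanish at $x$, so we substitute $s=ct$. The last expression becomes
$$z_1|_D+c^{e+1}t^e\bigl(1+t\,b(ct)\bigr)=z_1|_D+c^{e+1}u^e,\qquad\text{where } u=t\bigl(1+t\,b(ct)\bigr)^{1/e}.$$
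We have $\cO_D\{t\}=\cO_D\{u\}$. Let $\varphi$ be $\Phi^*$ followed by this substitution. Property (1) is clear. Property (3) holds on the generators $f_j,z_i$, hence on $P$ by continuity. Finally, the coefficient of $u$ in $\varphi(h)$ is $c\cdot(wh)|_D\neq0$, which gives (2).
\end{proof}

\begin{proposition}\label{prop:integral}
For all $\sigma\in HG_1$ and $g\in\cO$, the element $\sigma g$ is integral over $\cO$.
\end{proposition}

\begin{proof}
Let $\widetilde\cO$ be the integral closure of $\cO$ in $N$. If $\sigma\cO\subseteq\widetilde\cO$, then $\sigma\widetilde\cO\subseteq\widetilde\cO$. The elements of $G$ with this property therefore form a subgroup, and it contains $G_1$. So we may assume that $\sigma$ lies in the inertia group $I$ of a horizontal prime $\fP\subset P_N$.

Put $\fp=\fP\cap\hO$, and let $e$ be its ramification index over $P$. In residue characteristic zero,
\begin{equation}\label{eq:index}
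[I:I\cap G_1]=e.
\end{equation}
If $e=1$, then $\sigma\in G_1$. Assume $e\geq2$, and take $D$ and $\varphi$ from Lemma \ref{lem:flow}. For $\zeta\in\mu_e$, let $\varphi_\zeta$ be $\varphi$ followed by $u\mapsto\zeta u$. These $e$ homomorphisms are distinct by property (2), and their completions agree on $P$ by property (3).

\medskip
\noindent\textit{Comparison with inertia.}
Let $\kappa$ be an algebraic closure of $\Frac\hO_D$, and let $\Lambda=\bigcup_n\kappa((u^{1/n}))$ be the algebraically closed field of Puiseux series. By properties (1) and (2), $\widehat\varphi$ is injective and pulls the $u$-adic valuation back to the $\fp$-adic one. Extend it to an embedding $\iota\colon N\to\Lambda$. The $u$-adic valuation then singles out a prime of $P_N$ over $\fp$. After composing $\iota$ with an element of $G_1$, we may assume that this prime is $\fP$.

Extend $u\mapsto\zeta u$ to an automorphism $\bar\zeta$ of $\Lambda$ which fixes $\kappa$ and multiplies each $u^{1/n}$ by a root of unity. The embeddings $\bar\zeta\iota$ and $\iota$ agree on $E$. Hence
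$$\bar\zeta\iota=\iota\sigma_\zeta\qquad\text{for some }\sigma_\zeta\in G.$$
As $\bar\zeta$ preserves the valuation and acts trivially on the residue field, $\sigma_\zeta$ lies in $I$. The $\sigma_\zeta$ have distinct restrictions to $L$. By \eqref{eq:index}, they represent all cosets in $I/(I\cap G_1)$. So for some $\zeta$ we have
$$\iota(g)=\varphi(g),\qquad\iota(\sigma g)=\varphi_\zeta(g)\qquad\text{for all }g\in\cO.$$
It remains to prove that $\varphi_\zeta(\cO)$ is integral over $\varphi(\cO)$.

\medskip
\noindent\textit{The rank theorem.}
Consider the homomorphism of analytic algebras
$$\psi=(\varphi,\varphi_\zeta)\colon\cO_{X\times X,(x,x)}\longrightarrow\cO_D\{u\}.$$
By properties (1) and (2), the map $\CC\times D\to X$ defined by $\varphi$ is a local isomorphism at general points of $\{0\}\times D$. Thus $\psi$ has generic rank $d$. The completion $\widehat\psi$ factors through $\hO\otimes_P\hO$, so its image is finite over $\widehat\varphi(\hO)$. Hence $\psi$ also has formal rank $d$.

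By Gabrielov's Theorem \ref{gabrielov}, the image $\Gamma$ of $\psi$ is an analytic domain of dimension $d$. Its completion is a domain of dimension $d$ by (A1), and it surjects onto the $d$-dimensional image of $\widehat\psi$. This surjection must be an isomorphism. So $\widehat\Gamma$ is finite over $\widehat\varphi(\hO)$, and $\Gamma$ is finite over $\varphi(\cO)$ by (A2). Since $\Gamma$ contains $\varphi_\zeta(\cO)$, the proof is complete.
\end{proof}

\subsection{Taking traces}

\begin{proof}[Proof of Theorem \ref{main}]
Put $M=\Frac A[[z]]$ and $C=\cO\cap A[[z]]$, and let $\mathfrak n$ be the maximal ideal of $A[[z]]$. By Proposition \ref{prop:fixed}, $\Gal(N/M)=HG_1$. The normalised trace
$$\tau=\frac{1}{[L:M]}\Tr_{L/M}=\frac{1}{[L:M]}\sum_{\sigma\in HG_1/G_1}\sigma$$
is an $A[[z]]$-linear retraction $\hO\to A[[z]]$. For $g\in\cO$, the element $\tau(g)\in\hO$ is integral over $\cO$ by Proposition \ref{prop:integral}, so it lies in $\cO$ by (A3). Thus $\tau(\cO)\subseteq C$.

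The ideal $\mathfrak n^2\hO$ is open, so $\hO=\cO+\mathfrak n^2\hO$. Applying $\tau$ gives
$$A[[z]]=C+\mathfrak n^2.$$
We can therefore choose generators $c_1,\dots,c_n$ of $\mathfrak n$ which lie in $C$. Let $C_0\subseteq\cO$ be the analytic algebra of convergent power series in the $c_k$. By (A2), $\cO$ is finite over $C_0$. Hence $\hO=\cO\otimes_{C_0}\widehat C_0$, and $\widehat C_0\to\hO$ is injective with image $A[[z]]$. The finite $C_0$-module $\cO/C_0$ injects into its completion $\hO/A[[z]]$, so $C=C_0$.

We have shown that $C$ is an analytic algebra with completion $A[[z]]$. It contains the $z_i$. By Lemma \ref{lem:basis} and (A3),
$$\partial_iC\subseteq K\cap A[[z]]=C.$$
The common kernel of the $\partial_i$ on $C$ is $\cO\cap A=\cO^\cF$. By (A4), this is an analytic algebra and $C=\cO^\cF\{z\}$. Its completion is thus $A$, which is normal of dimension $q$. So $\cO^\cF$ is normal of dimension $q$ as well.

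Finally, let $h\in K^\cF$. Then $h\in M$ by Lemma \ref{lem:basis}. As $\cO$ is finite over $C$, we can write $h=g/c$ with $g\in\cO$ and $0\neq c\in C$. Since $\hO\cap M=A[[z]]$, we get $g\in C$. Hence $h\in\Frac(\cO^\cF\{z\})$, and (A5) gives $h\in\Frac\cO^\cF$.
\end{proof}

\section{Analytically integrating derived foliations}\label{sec:an}

Theorem \ref{main} concerns the ring of all formal first integrals. To deduce Theorem \ref{analytic}, we must identify this ring with $Q_x$. We write $\widehat\Omega$ for modules of continuous differentials.

\begin{lemma}\label{lem:primitive}
Let $\cF$ be a foliation of codimension $q$ on a normal germ. Let $Q\subseteq\hO^\cF$ be a complete Noetherian local $\CC$-algebra of dimension $q$ such that $Q\to\hO$ is local and flat, and $\widehat\Omega_{\hO/Q}$ is free at all primes of height one. Then Theorem \ref{main} applies to $\cF$, and $Q=\hO^\cF$.
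\end{lemma}

\begin{proof}
By flatness, a system of parameters $f_1,\dots,f_q$ of $Q$ satisfies the hypothesis of Theorem \ref{main}. We use Notation \ref{not}. The ring $A$ is finite over $Q$ by Proposition \ref{prop:fixed}, and $Q$ is normal by faithfully flat descent. The module $\widehat\Omega_{\hO/Q}$ has rank $r$, with generic basis $dz_1,\dots,dz_r$.

We first show that $A$ is \'etale over $Q$ in codimension one. Let $\mathfrak a\subset A$ be a prime of height one. Then $\mathfrak q=\mathfrak a\cap Q$ has height one; let $\pi$ be a uniformiser of $Q_{\mathfrak q}$. Choose a height one prime $\fp\subset\hO$ over $\mathfrak aA[[z]]$. By the Jacobian criterion, $\widehat\Omega_Q$ is free of rank $q$ at $\mathfrak q$, with $d\pi$ part of a basis, and $\widehat\Omega_{\hO}$ is free of rank $d$ at $\fp$. The map
$$\widehat\Omega_Q\otimes\kappa(\fp)\longrightarrow\widehat\Omega_{\hO}\otimes\kappa(\fp)$$
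has cokernel of dimension $r=d-q$, so it is injective. Thus $d\pi$ is nonzero at $\fp$, and $\pi$ is a uniformiser of $\hO_\fp$. It is then also a uniformiser of $A_{\mathfrak a}$, as required.

Now consider the finite $\hO$-algebra $T=\hO\otimes_QA$. Since $A$ is a reflexive $Q$-module and $\hO$ is flat over $Q$, the $\hO$-module $T$ is reflexive. So $T$ is the intersection of the rings $T_\fp$, where $\fp$ runs over the height one primes of $\hO$. By flatness, each such $\fp$ contracts to a prime of height at most one in $Q$. Hence each $T_\fp$ is \'etale over $\hO_\fp$, and $T$ is normal.

The ring $T$ is local, because its closed fibre over $\hO$ is $A/\mathfrak m_QA$. So $T$ is a domain of dimension $d$, and the surjection $T\to\hO$ given by multiplication is an isomorphism. Thus $A$ has rank one over the normal ring $Q$, and $A=Q$.
\end{proof}

Let $X$ and $\cF$ now be as in Theorem \ref{analytic}. We write $X$ also for $X^{\mathrm{an}}$. Let $r$ be the rank of $\Omega_\cF$, and put $q=\dim X-r$. The vector fields in $\Omega_\cF^\vee$ define a foliation germ at every point. Let $\cO_X^\cF$ be the sheaf of holomorphic first integrals.

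\begin{definition}
A \emph{chart} is a flat holomorphic map $f\colon U\to S$ from an open subset of $X$ onto a normal complex space which induces an isomorphism $f^{-1}\cO_S\cong\cO_X^\cF|_U$.
\end{definition}

Charts are open maps, and their fibres have pure dimension $r$.

\begin{proposition}\label{prop:charts}
Every point of $X$ lies in the domain of a chart which integrates $\cF$.
\end{proposition}

\begin{proof}
The completion of $R$ at $(x,x)$ is $\Spf(\hO_{X,x}\widehat\otimes_{Q_x}\hO_{X,x})$. Hence the completion of $\Omega_\cF$ at $x$ is $\widehat\Omega_{\hO_{X,x}/Q_x}$. By flatness this module has rank $\dim X-\dim Q_x$. So $Q_x$ has dimension $q$ and consists of formal first integrals. By Lemma \ref{lem:primitive}, it is the ring of all formal first integrals at $x$.

Theorem \ref{main} now provides a holomorphic germ $f\colon(X,x)\to(S,s)$ with $\hO_{S,s}=Q_x$. It is flat, and $\Omega_{X/S}=\Omega_\cF$ as quotients of $\Omega_X$ at $x$. Choose a representative $f\colon U\to S$ which is flat and surjective, with $S$ normal of pure dimension $q$ and $\Omega_{U/S}=\Omega_\cF|_U$.

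For any $y\in U$, Lemma \ref{lem:primitive} applies to $\hO_{S,f(y)}$ as well as to $Q_y$. Hence
$$\hO_{S,f(y)}=\hO_{X,y}^\cF=Q_y.$$
By Theorem \ref{main}, the inclusion of analytic algebras $\cO_{S,f(y)}\subseteq\cO_{X,y}^\cF$ is an isomorphism on completions, and so an equality. Thus $f$ is a chart. Moreover, $U\times_SU$ and $R$ have the same completion at every point of the diagonal. Their coherent ideals in each infinitesimal neighbourhood of the diagonal therefore coincide, which means that $f$ integrates $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Cover $X$ by charts $f_i\colon U_i\to S_i$ as in Proposition \ref{prop:charts}. For $y\in U_i\cap U_j$, both charts identify a local ring of their target with $\cO_{X,y}^\cF$. So there is a unique isomorphism of germs
$$\gamma_{ij}(y)\colon(S_j,f_j(y))\longrightarrow(S_i,f_i(y))$$
with $f_i=\gamma_{ij}(y)\circ f_j$ near $y$. By uniqueness, these germs vary continuously with $y$ and satisfy the cocycle condition. Since the $f_j$ are open, they generate an open subgroupoid of the \'etale groupoid of all germs of isomorphisms of $\coprod_iS_i$.

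Let $\mathcal S$ be the associated \'etale analytic stack. The cocycle defines a map $X\to\mathcal S$. On $U_i$ this map is $f_i$ followed by the \'etale map $S_i\to\mathcal S$, so it is flat and integrates $\cF$.
\end{proof}

\begin{remark}
Some condition in codimension one is needed. For $\phi\in t\,\CC[[t]]$, the equation
$$(x'-x)\bigl(x+x'-\phi((x'-x)^2)\bigr)=0$$
in $\CC[x][[x'-x]]$ defines a flat formal equivalence relation on $\mathbb A^1$. It is trivial away from $0$. At $0$ it is the orbit relation of the formal involution $\sigma$ determined by $x+\sigma(x)=\phi((\sigma(x)-x)^2)$. If a holomorphic map integrated it, then $\sigma$, and hence $\phi$, would converge.
\end{remark}

\section{Algebraic leaf spaces}\label{sec:alg}

We keep the hypotheses of Theorem \ref{analytic}. The open subsets of fibres of charts form the basis of a topology on $X$, whose connected components are the \emph{leaves}. The sheaf $\cO_X^\cF$ is locally constant along each leaf. Transport along a path in a leaf is called \emph{holonomy}, and loops at $x$ define the \emph{holonomy group}, a group of automorphisms of $\cO_{X,x}^\cF$.

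\subsection{Compact leaves}

\begin{lemma}[Local stability]\label{lem:reeb}
Let $F$ be a compact leaf with finite holonomy group $G$. Then there are an open neighbourhood $V$ of $F$, a $G$-torsor $V'\to V$, a connected normal complex space $S$ with a faithful $G$-action, and a proper equivariant surjection
$$f\colon V'\longrightarrow S$$
which has connected fibres and is locally a chart.
\end{lemma}

\begin{proof}
The leaf $F$ is a compact analytic subset of $X$, hence a retract of a neighbourhood $V$. So its holonomy cover $F'$ extends to a $G$-torsor $V'\to V$. The sheaf of first integrals is constant on $F'$, with value the local ring of a normal germ $(S,s)$ on which $G$ acts faithfully.

As $F'$ is compact, generators of the maximal ideal of $\cO_{S,s}$ extend to first integrals on a neighbourhood of $F'$. After shrinking $V$, they define an equivariant map $f\colon V'\to S$ which is locally a chart and satisfies $f^{-1}(s)=F'$. This fibre is compact, so we can shrink $V$ and $S$ further to make $f$ proper and surjective.

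The stalk $(f_*\cO_{V'})_s$ is finite over $\cO_{S,s}$, so it consists of first integrals. Since $F'$ is connected and $V'$ is normal, this stalk embeds into $\cO_{V',x'}$ for any $x'\in F'$. It therefore equals $\cO_{S,s}$. By Stein factorisation, $f$ has connected fibres after shrinking $S$.
\end{proof}

In particular, the leaves meeting $V$ are the images of the fibres of $f$.

\begin{proposition}\label{prop:compact}
Suppose that $X$ is projective and that $\cF$ has $q$ algebraically independent rational first integrals. Then every leaf is compact and has finite holonomy.
\end{proposition}

\begin{proof}
The rational first integrals form an algebraically closed subfield of $\CC(X)$ of transcendence degree $q$. It is given by a smooth morphism
$$c\colon X^\circ\longrightarrow Y$$
with irreducible fibres, from a dense Zariski open subset of $X$ onto a smooth affine variety of dimension $q$. We may assume that the closures $Z_y\subseteq X$ of the fibres all have the same degree. By the last equality in Theorem \ref{main}, we can cover $X$ by finitely many charts $f\colon U\to S$ on which $c=c_S\circ f$, with $c_S$ meromorphic.

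\medskip
\noindent\textit{General fibres are saturated.}
For each of these charts, let $\Sigma\subset S$ consist of the poles of $c_S$ and of the points $s$ for which some irreducible component of $f^{-1}(s)$ misses $X^\circ$. Since $X\setminus X^\circ$ has dimension less than $q+r$, the set $\Sigma$ is a countable union of submanifolds of dimension less than $q$. For $s\notin\Sigma$ we have
\begin{equation}\label{eq:fibre}
f^{-1}(s)\subseteq Z_{c_S(s)}.
\end{equation}
The map $c$ is locally constant along the fibres of $f$, so $c(X^\circ\cap f^{-1}\Sigma)$ has measure zero in $Y$. Call $y\in Y$ \emph{good} if it avoids these finitely many sets. For good $y$, \eqref{eq:fibre} shows that $Z_y\cap U$ is the closure of a union of fibres of $f$. As $f$ is open, $Z_y\cap U$ is itself a union of fibres.

\medskip
\noindent\textit{Compactness.}
Let $F$ be the leaf through a point $x$. Choose points $x_j\in X^\circ$ tending to $x$ such that $y_j=c(x_j)$ is good. By compactness of the Chow variety, a subsequence of the $Z_{y_j}$ converges to an algebraic set $Z\ni x$ of pure dimension $r$. Again because $f$ is open, $Z\cap U$ is a union of fibres of $f$ for each of our charts. These fibres also have pure dimension $r$. So near each of its points, $Z$ coincides with the fibre through that point. It follows that $F$ is a connected component of $Z$, and hence compact.

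\medskip
\noindent\textit{Finite holonomy.}
Take one of our charts with $x\in U$. By Lelong's inequality, there are a neighbourhood $U'$ of $x$ and an $\varepsilon>0$ such that every fibre of $f$ meeting $U'$ has volume at least $\varepsilon$. The $Z_y$ have constant volume. So there is an integer $n$ such that no $Z_y$ contains more than $n$ of these fibres.

The holonomy group at $x$ acts faithfully on the irreducible germ $(S,f(x))$. It preserves $c_S$, because $c$ is globally defined. Suppose that it has $n+1$ distinct elements. They send almost every point near $f(x)$ to $n+1$ distinct points of $f(U')\setminus\Sigma$ at which $c_S$ takes the same value. This contradicts \eqref{eq:fibre}.
\end{proof}

\subsection{The holonomy groupoid}

\begin{proof}[Proof of Theorem \ref{algebraic}]
The implication $(2)\Rightarrow(3)$ is Proposition \ref{prop:compact}, and $(3)\Rightarrow(1)$ is clear. For $(4)\Rightarrow(2)$, pull back the rational functions on the stack, which has dimension $q$.

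Assume (1). By Lemma \ref{lem:reeb} and Chow's theorem, a nonempty open subset of $X$ is covered by irreducible $r$-dimensional algebraic subvarieties tangent to $\cF$. Such subvarieties form countably many constructible families. By Baire's theorem, one of these families dominates $X$. At a general point both $X$ and $\cF$ are smooth, so only one member of the family passes through it. Sending the point to this member defines a rational first integral with $r$-dimensional fibres, which gives (2).

Finally, assume (3). Let $\mathcal G$ be the groupoid of triples $(x,y,\gamma)$, where $x$ and $y$ lie in the same leaf and
$$\gamma\colon\cO_{X,y}^\cF\longrightarrow\cO_{X,x}^\cF$$
is the holonomy along some path in that leaf. Use $\gamma$ to identify the targets of small charts $U_x\to S$ and $U_y\to S$ at $x$ and $y$. We give $\mathcal G$ the complex structure whose germ at $(x,y,\gamma)$ is that of $U_x\times_SU_y$ at $(x,y)$.

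Over a set $V$ as in Lemma \ref{lem:reeb}, we claim that
$$\mathcal G|_V=(V'\times_SV')/G.$$
Indeed, a path in a leaf lifts to a path in a fibre $f^{-1}(s')$, and its holonomy is obtained by identifying the first integrals at both ends with $\cO_{S,s'}$. Every pair of points in a fibre arises in this way, since the fibres are connected. Different $G$-orbits of pairs give different triples, since a nontrivial element of $G$ fixing $s'$ acts nontrivially on $\cO_{S,s'}$. This proves the claim, and it shows that the local models are compatible.

Each such $V$ is a union of leaves, and these sets cover $X$. So the source and target maps $\mathcal G\to X$ are flat and proper, and $\mathcal G\to X\times X$ is finite and unramified. By GAGA, $\mathcal G\rightrightarrows X$ is an algebraic groupoid. Its quotient is an algebraic stack by \cite[Theorem 6.1]{Art74}, and it is Deligne--Mumford because its diagonal is unramified. The map from $X$ onto it is flat and proper. Near the identity section, $\mathcal G$ is locally $U\times_SU$ for a chart $U\to S$. By Proposition \ref{prop:charts}, its completion along this section is $R$, which proves (4).
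\end{proof}

\appendix

\section{Analytic algebra recollections}\label{app}

An \emph{analytic algebra} is a nonzero quotient of a ring $\CC\{t_1,\dots,t_n\}$ of convergent power series. We use the following standard facts.

\begin{enumerate}[label=(A\arabic*)]
\item The completion of an analytic domain is a domain, and the completion of a normal analytic algebra is normal.

\item (Weierstrass) A homomorphism $B\to B'$ of analytic algebras is finite if and only if $B'/\mathfrak m_BB'$ is finite-dimensional. So finiteness can be tested on completions.

\item If $B$ is an analytic domain, then $\widehat B\cap\Frac B=B$, and every element of $\widehat B$ which is integral over $B$ lies in $B$. The first assertion follows from faithful flatness. For the second, a monic polynomial has finitely many roots in the domain $\widehat B$, and each is a limit of roots in $B$ by Artin approximation \cite{Art68}.

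\item (Zariski's lemma \cite{Zar}) Let $B$ be an analytic algebra, or a complete Noetherian local $\CC$-algebra. Let $z_1,\dots,z_r\in\mathfrak m_B$, and let $\partial_1,\dots,\partial_r$ be commuting $\CC$-derivations of $B$ with $\partial_iz_j=\delta_{ij}$. Then their common kernel $B^\partial$ maps isomorphically onto $B/(z)$, and $B=B^\partial\{z\}$, respectively $B=B^\partial[[z]]$. The retraction onto $B^\partial$ is $b\mapsto\sum_\alpha(-z)^\alpha\partial^\alpha b/\alpha!$. In the analytic case it converges because holomorphic vector fields have holomorphic flows.

\item If $B$ is a domain containing $\CC$, then an element of $\Frac(B[[z_1,\dots,z_r]])$ killed by all $\partial/\partial z_i$ lies in $\Frac B$. To see this, expand it in $(\Frac B)((z_1))\cdots((z_r))$.
\end{enumerate}

Let $\psi\colon B\to B'$ be a homomorphism of analytic algebras, with $B$ reduced and $B'$ a domain. Its \emph{generic rank} is the rank of the differential of the associated holomorphic map at a general smooth point. Its \emph{formal rank} is $\dim\widehat B/\ker\widehat\psi$, and its \emph{analytic rank} is $\dim B/\ker\psi$.

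\begin{theorem}[Gabrielov \cite{Gab}; see {\cite[Theorem 1.4]{BCR}}]\label{gabrielov}
If the generic rank of $\psi$ equals its formal rank, then it also equals its analytic rank.
\end{theorem}

\end{document}
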